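# Duels with Silent and Noisy Bullets: Value and Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical duel in which two players have finitely many bullets, each of which is either noisy (the opponent hears it) or silent. Solutions have been known when all bullets are silent, when all are noisy, and in special mixed cases. We solve the duel for all numbers of bullets, all arrangements of silent and noisy bullets, and all continuous accuracy functions. The value is given by the unique solution of two first-order equations in fractional stocks of ammunition. It is the limit of a finite recursion, and explicit strategies guarantee it to within any ε. When $m$ noisy bullets face $n$ silent ones and accuracies are smooth, the equations reduce to $m$ scalar differential equations, and we give exactly optimal strategies for both players. With equal accuracies, the choice of which bullets are silent moves the value by $O(\log(m+n)/(m+n))$.

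## 1 Introduction

Duels are games in which rivals decide when to use a few attempts, knowing that a later attempt is more likely to succeed but may be preempted. A firm can launch a product early or develop it further, and a laboratory can announce a result or collect more evidence. In such settings, some failures are visible to the rival and others are not. A visible failure tells the rival that it is safer to wait. A hidden failure leaves him uncertain about how many attempts he still faces.

We consider the standard zero-sum model of this situation. Two players hold $m$ and $n$ bullets, and their accuracies rise over time. The bullets are fired in a fixed order, and each is known to be silent or noisy. The two pure cases, all silent and all noisy, were solved in 1957 and 1969. To our knowledge, the mixed case has remained open in general, even when one player has only noisy bullets and the other only silent ones.

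We solve the mixed case. The main step is to describe a player who may have fired a silent bullet by a *fractional stock*, which is a lottery over two adjacent numbers of bullets. The value, as a function of the two stocks, is the unique solution of what we call the *duel equations*. Each player can approach this value with a *ladder strategy*, under which he spends his silent bullets in small fractions at random times. The difficulty is that an opponent who deviates silently may hold a number of bullets outside the lottery. We handle all such deviations at once with a payoff guarantee that is geometric in the number of bullets he actually holds.

Two further results follow. For $m$ noisy bullets against $n$ silent ones, we obtain exactly optimal strategies. For equally accurate players, we show that feedback becomes irrelevant as the number of bullets grows.

### Literature review

The study of duels began at RAND around 1950; see Blackwell and Girshick (1954) and Karlin (1959). Restrepo (1957) solves the silent duel with any numbers of bullets. Fox and Kimeldorf (1969) solve the noisy duel through a recursion on the two bullet counts and construct ε-optimal strategies by randomizing slightly around its firing times. Our finite recursion extends theirs, and we borrow their use of small random delays.

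Mixed duels have been treated one configuration at a time. The case of one bullet each appears in Karlin (1959). Smith (1967) solves a silent and a noisy bullet against one noisy bullet, and Styszyński (1974) solves $n$ silent bullets against one noisy bullet. Other special cases are in Radzik and Orłowski (1982) and Kurisu (1983). Kimeldorf (1983) and Radzik (1996) survey the area. Our characterization covers every configuration.

Some of our tools have precedents. Positselskaya (2009) uses a family of firing curves to solve a noisy duel in which one player's ammunition is infinitely divisible. Cegielski (1986) takes uncertainty about the number of shots as a primitive. In our setting, bullets are indivisible and the uncertainty is created by the players. Guaranteeing a vector of payoffs against all types of an opponent is standard since Aumann and Maschler (1995). Convexity in the number of remaining shots plays a related role in the bomber problem (Weber (2013)). Our convergence argument has the pattern of Barles and Souganidis (1991). Finally, Lang and Kimeldorf (1975) find that silence is irrelevant in the symmetric duel with continuous firing, and our last result is a quantitative counterpart for discrete bullets. None of our proofs relies on results from these papers.

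Section 2 sets up the game, Section 3 contains the results, and Section 4 concludes. Proofs omitted from the text are in the Appendix.

## 2 Model

### 2.1 The duel

Player 1 has $m\ge1$ bullets and player 2 has $n\ge1$. Every bullet is fired at some time in $[0,1]$, unless the game has ended. A shot at time $t$ hits with probability $p(t)$ if fired by player 1 and $q(t)$ if fired by player 2, independently of other shots.

**Assumption 1.** The *accuracies* $p$ and $q$ are continuous and nondecreasing, with $p(0)=q(0)=0$ and $p(1)=q(1)=1$.

We call the accuracies *smooth* if they also have continuous and positive derivatives on $(0,1)$.

The game ends at the first hit. A player receives 1 if he alone hits and 0 if only his opponent hits. If both hit at the same instant, or nobody ever hits, each receives $1/2$. A value $V$ in these units is $2V-1$ in the traditional units of $\pm1$.

### 2.2 Feedback

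A player's *bullet $k$* is the one he fires while holding $k$ bullets, so bullet 1 is his last. Each bullet is *noisy* or *silent*, and these labels are commonly known. The opponent observes the firing of a noisy bullet. He does not observe a silent bullet that misses.

### 2.3 Strategies and value

A *plan* is a nondecreasing list of firing times for a player's remaining bullets. A *pure strategy* specifies an initial plan and a new plan whenever the player hears a shot. The new plan covers the bullets not yet fired, uses strictly later times, and is a Borel function of what he has heard. A *strategy* may also depend measurably on private randomization.

A strategy *guarantees* $w$ if it yields an expected payoff of at least $w$ against every strategy of the opponent. The duel has *value* $V$ if, for every $\varepsilon>0$, player 1 can guarantee $V-\varepsilon$ and player 2 can guarantee $1-V-\varepsilon$. Strategies that do so are *ε-optimal*, and they are *optimal* if $\varepsilon=0$.

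## 3 Theoretical Results

We first state the main result. We then solve the equations that appear in it, construct the strategies, and turn to two applications.

### 3.1 Main result

For $x\in(0,m]$, let $\lambda=\lambda(x)=x-\lceil x\rceil+1\in(0,1]$. We read the *stock* $x$ as the lottery in which player 1 holds $\lceil x\rceil$ bullets with probability $\lambda$ and one fewer otherwise. Only silent bullets can be fractional, so his set of stocks is
$$X=\{0,1,\dots,m\}\ \cup\bigcup_{k\text{ silent}}[k-1,k].$$
Define $\mu=\mu(y)$ and $Y\subset[0,n]$ in the same way for player 2.

We will also need coarser sets of stocks. A *scale* for player 1 is a subset of $X$ that contains $0,1,\dots,m$ and meets each interval $[k-1,k]$ either in a finite set or in the whole interval. Scales for player 2 are defined likewise. We extend a function on a product of scales to $[0,m]\times[0,n]$ by linear interpolation across gaps. The symbols $\partial_x$ and $\partial_y$ always denote *left* partial derivatives.

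**Definition 1.** Let $X'$ and $Y'$ be scales. A continuous function $W:X'\times Y'\to[0,1]$, with $L=1-W$, *solves the duel equations* if
$$W(0,y)=\tfrac12(1-y)^+,\qquad L(x,0)=\tfrac12(1-x)^+,$$
and at every $(x,y)\in X'\times Y'$ with $x,y>0$ the left derivatives exist and, for some $T=T(x,y)\in[0,1]$,
$$\big(1-\lambda p(T)\big)\,\partial_xW=p(T)\,L,\tag{1}$$
$$\big(1-\mu q(T)\big)\,\partial_yW=-q(T)\,W.\tag{2}$$
We call $T$ the *clock*.

Here $W$ and $L$ are the payoffs of players 1 and 2, and $T$ is the time at which firing starts. To interpret the equations, suppose $x$ has a predecessor $x^-$ in its scale, and let $\lambda^-=\lambda-(x-x^-)$. Then (1) is equivalent to
$$L(x,y)=f_x(T)\,L(x^-,y),\qquad f_x(t)=\frac{1-\lambda p(t)}{1-\lambda^-p(t)}.\tag{3}$$
As we verify in Section 3.3, $f_x(t)$ is the probability that player 2 survives when player 1 runs his stock down from $x$ to $x^-$ at time $t$. Thus (1) says that firing at time $T$ leaves payoffs unchanged. For a noisy bullet, $f_x=1-p$.

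Similarly, (2) becomes $W(x,y)=g_y(T)W(x,y^-)$, where $g_y=(1-\mu q)/(1-\mu^-q)$. On finite scales, the equations are therefore a recursion with one scalar unknown at each point:
$$f_x(T)\,L(x^-,y)+g_y(T)\,W(x,y^-)=1,\qquad W(x,y)=g_y(T)\,W(x,y^-).\tag{4}$$
When all bullets are noisy, this is the recursion of Fox and Kimeldorf (1969).

**Theorem 1.** *Under Assumption 1, for any $m$ and $n$ and any arrangement of silent and noisy bullets, the duel equations on $X\times Y$ have a unique solution $W$, and the value of the duel is $W(m,n)$. If every silent bullet is divided into $N$ equal steps, the output of the recursion (4) converges uniformly to $W$ as $N\to\infty$.*

The proof is constructive and supplies ε-optimal strategies for both players.

### 3.2 Solving the duel equations

Uniqueness holds because the two equations share one clock. At a point where one solution exceeds another by the most, (1) forces its clock to be later and (2) forces it to be earlier.

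**Lemma 1.** *On any pair of scales, the duel equations have at most one solution.*

For existence, we keep track of the shape of the solution. Call a solution *regular* if it is concave in $x$ with slopes in $[0,1]$, is convex in $y$ with slopes in $[-1,0]$, and has a clock that is nonincreasing in each stock. The last condition means that firing starts earlier when there is more ammunition.

**Lemma 2.** *If both scales are finite and the accuracies are strictly increasing, the recursion (4) defines a regular solution.*

Regularity survives passage to the limit. We say that scales $X^N\subset X'$ *approach* $X'$ if, in each interval $[k-1,k]$, they equal $X'$ when $X'$ is finite there, and their largest gap tends to zero otherwise.

**Proposition 1.** *On any scales $X',Y'$ and for any accuracies, the duel equations have a unique solution, and it is regular. If $X^N,Y^N$ approach $X',Y'$ and accuracies $p^N,q^N$ converge uniformly to $p,q$, then the corresponding solutions converge uniformly.*

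### 3.3 Ladder strategies

In this subsection the accuracies are smooth. A *ladder* is a finite scale $0=x_0<\dots<x_R=m$ for player 1. Consider the solution on the product of this ladder and the full set $Y$, and write
$$W_r(y)=W(x_r,y),\qquad L_r=1-W_r,\qquad T_r(y)=T(x_r,y),\qquad f_r=f_{x_r}.$$
Set $T_0\equiv1$. For $r\ge1$, let $T_r(0)=\lim_{y\downarrow0}T_r(y)$ if player 2's last bullet is silent, and $T_r(0)=1$ otherwise.

**Lemma 3.** *Let $r\ge1$. On $Y\setminus\{0\}$, both $W_r$ and $T_r$ take values in $(0,1)$. On $Y$, the function $T_r$ is continuous and nonincreasing, $T_r\le T_{r-1}$, and $L_r=f_r(T_r)L_{r-1}$. On each open interval $(\ell-1,\ell)\subset Y$, $T_r$ is $C^1$ and $W_r$ is $C^2$.*

We now describe how player 1 moves down the ladder. To take *step $r$* at time $t$ is to fire bullet $\lceil x_r\rceil$, if he still holds it, with probability
$$\theta=\frac{\lambda-\lambda^-}{\lambda\,(1-\lambda^-p(t))},$$
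where $\lambda$ and $\lambda^-$ are those of $x_r$. If his holding is distributed as the lottery $x_r$, the step produces a hit with probability $\lambda\theta p(t)=1-f_r(t)$. Given no hit, he still holds the bullet with probability $\lambda(1-\theta)/f_r(t)=\lambda^-$, so his holding is distributed as $x_{r-1}$. The last step of each bullet has $\theta=1$. In particular, a noisy bullet is fired for sure at its only step.

A *block* is a connected component $[c,d]$ of $Y$, possibly a single point. Player 2's bullets $c+1,\dots,d$ are silent, and bullet $c$ is noisy unless $c=0$. Player 1 therefore always knows which block contains his opponent's number of bullets. Define
$$\eta_r(y)=\frac{W_r(y)\,q'(T_r(y))}{\big(1-\mu q(T_r(y))\big)^2\,\big|f_r'(T_r(y))\big|\,L_{r-1}(y)}.\tag{5}$$

**Definition 2.** The *ladder strategy* with delay $\varepsilon\ge0$ proceeds in rounds. It starts in state $(R,n)$ and stops when $r=0$. Suppose round $j$ begins in state $(r,y)$, with $y$ in the block $[c,d]$.

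1. Player 1 draws $Z\in[c,y]$ with distribution function $G(z)=\exp\big(-\int_z^y\eta_r\big)$, which may have an atom at $c$. He independently draws $\xi$ uniformly from $[(j-1)\varepsilon,j\varepsilon]$, and schedules step $r$ for time $\min\{1,T_r(Z)+\xi\}$.
2. If he hears a shot before that time, he cancels the step, and the state becomes $(r,c-1)$.
3. Otherwise he takes the step, and the state becomes $(r-1,Z)$. If he hears a shot at that same instant, it becomes $(r-1,c-1)$ instead.

There are at most $R+n$ rounds. By Lemma 3, the scheduled times never decrease from one round to the next.

The variable $y$ describes how much ammunition the opponent ought to have, but he may actually hold any number $i$ in the block. We assign him a payoff bound for each $i$. For $r\ge1$, $y\in[c,d]$ and integers $i\in[c,d]$, let
$$U_{r,i}(y)=W_r(y)\,\frac{\big(1-q(T_r(y))\big)^{\,i-\ell+1}}{1-\mu q(T_r(y))},\qquad \ell=\lceil y\rceil.$$
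At $y=0$ we use $\ell=1$, $\mu=0$ and $0^0=1$. Let $U_{0,i}=\frac12$ if $i=0$, and $U_{0,i}=0$ otherwise. The bound that results from taking the step at once is
$$A_{r,i}=1-f_r(T_r)+f_r(T_r)\,U_{r-1,i}.$$

Since $U_{r,i}$ is geometric in $i$, the opponent cannot lower it by firing a silent bullet at time $T_r(y)$. The rate (5) ensures that he cannot lower it by waiting when $i$ is $\ell-1$ or $\ell$. The key observation is that the relevant inequality is convex in $i$. It holds with equality at two adjacent integers, so it holds at all the others.

**Lemma 4.** *Fix $r\ge1$ and a block $[c,d]$, and write $U_i=U_{r,i}$ and $A_i=A_{r,i}$. For all integers $i\in[c,d]$:*

1. *$U_i$ is continuous on the block, $U_i(i)=W_r(i)$, and $U_i=(1-q(T_r))U_{i-1}$ if $i>c$.*
2. *$U_i'\le\eta_r(A_i-U_i)$ at every noninteger point of the block.*
3. *$A_i(c)\ge U_i(c)$.*
4. *$U_c\le W_r(c)$ throughout the block.*

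These properties give the guarantee. Let $\omega$ be the modulus of continuity of $q$.

**Proposition 2.** *Suppose the accuracies are smooth, and fix a ladder. For all small $\varepsilon>0$, the ladder strategy guarantees $W_R(n)-n\,\omega((R+n)\varepsilon)$. If all of player 2's bullets are silent, the ladder strategy with $\varepsilon=0$ guarantees $W_R(n)$.*

We can now prove the main result.

*Proof of Theorem 1.* Existence and uniqueness follow from Proposition 1. On finite scales the solution satisfies (4). Any root $T$ of the first equation in (4) yields the same $W$, because both terms are nonincreasing in $T$. Hence the convergence claim also follows from Proposition 1.

Choose smooth accuracies $p^N,q^N$ that converge uniformly to $p,q$, for example Bernstein polynomials averaged with a vanishing weight on the identity. Let $W^N$ be the solution for these accuracies on $X^N\times Y$, where the ladder $X^N$ divides each silent bullet into $N$ equal steps. By Proposition 1, $W^N(m,n)\to W(m,n)$.

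By Proposition 2, a ladder strategy with small enough delay guarantees $W^N(m,n)-1/N$ in the duel with accuracies $p^N,q^N$. Coupling the shots shows that, for any fixed pair of strategies, returning to $p,q$ changes the payoff by at most $m\|p-p^N\|_\infty+n\|q-q^N\|_\infty$. Player 1 can therefore guarantee $W(m,n)-\varepsilon$ for every $\varepsilon>0$.

Exchanging the players interchanges (1) and (2), so the solution for the exchanged duel is $(y,x)\mapsto1-W(x,y)$. The same argument then shows that player 2 can guarantee $1-W(m,n)-\varepsilon$. ∎

### 3.4 Noisy versus silent

Suppose all of player 1's bullets are noisy and all of player 2's are silent. Then $X=\{0,\dots,m\}$ is itself a ladder, and $Y=[0,n]$. Starting from $W_0(y)=\frac12(1-y)^+$, the duel equations determine $W_1,\dots,W_m$ one at a time:
$$W_r'=-\frac{q(T_r)\,W_r}{1-\mu q(T_r)},\qquad p(T_r)=\frac{W_r-W_{r-1}}{1-W_{r-1}},\qquad W_r(0)=1.\tag{6}$$

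Player 2 can now keep his opponent exactly indifferent, because each $T_r$ turns out to be strictly decreasing. His *tracking strategy* maintains a number $y$, initially $n$.

- While player 1 holds $r\ge1$ bullets, $y$ stays constant until time $T_r(y)$. It then falls so that $T_r(y)$ equals the current time $t$, until it reaches $0$.
- While $y$ falls through $(\ell-1,\ell)$, player 2 fires bullet $\ell$, if he still holds it, at hazard rate $1/\big(\mu(1-\mu q(t))\big)$ per unit decrease in $y$.
- Once player 1 has no bullets, player 2 keeps his remaining bullets until time 1.

**Theorem 2.** *With smooth accuracies, the duel of $m$ noisy bullets against $n$ silent bullets has value $W_m(n)$, given by (6). The ladder strategy with $\varepsilon=0$ is optimal for player 1, and the tracking strategy is optimal for player 2.*

For example, let $m=n=1$ and $p(t)=q(t)=t$. Then (6) integrates to
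$$\frac1{1+y}=\frac{1-T_1}2+\sqrt{\frac{T_1^2+2T_1-1}2}.$$
At $y=1$ this gives $W_1(1)=T_1(1)=\sqrt6-2$, the classical value.

### 3.5 The value of silence

When $p=q$ and all bullets are noisy, (4) is solved by $p(T)=1/(x+y)$, and the value is $m/(m+n)$. A comparison argument shows that no arrangement of silent bullets moves the value far from this number.

**Proposition 3.** *If $p=q$, then for every arrangement of silent and noisy bullets,*
$$\left|W(m,n)-\frac m{m+n}\right|\le\frac{1+\log(m+n)}{m+n}.$$

## 4 Conclusion

We have determined the value of the duel with any arrangement of silent and noisy bullets. Two fractional stocks and one clock summarize the game, and a guarantee that is geometric in the opponent's true holding protects against every hidden deviation. The resulting strategies are ε-optimal in general. With smooth accuracies, we have exactly optimal strategies when a noisy player faces a silent one.

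Several questions remain. We have not determined which other arrangements admit exactly optimal strategies, or how fast the recursion (4) converges. We have also taken the order of the bullets as fixed. If a player could secretly choose the order of his silent and noisy bullets, a single stock would no longer describe him.

## References

Aumann, R. J., and M. Maschler (1995): *Repeated Games with Incomplete Information*, MIT Press.

Barles, G., and P. E. Souganidis (1991): "Convergence of approximation schemes for fully nonlinear second order equations," *Asymptotic Analysis*, 4, 271–283.

Blackwell, D., and M. A. Girshick (1954): *Theory of Games and Statistical Decisions*, Wiley.

Cegielski, A. (1986): "Game of timing with uncertain number of shots," *Mathematica Japonica*, 31.

Fox, M., and G. Kimeldorf (1969): "Noisy duels," *SIAM Journal on Applied Mathematics*, 17, 353–361.

Karlin, S. (1959): *Mathematical Methods and Theory in Games, Programming, and Economics*, vol. 2, Addison-Wesley.

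Kimeldorf, G. (1983): "Duels: An overview," in *Mathematics of Conflict*, ed. M. Shubik, North-Holland.

Kurisu, T. (1983): "On a noisy-silent versus silent duel with equal accuracy functions," *Journal of Optimization Theory and Applications*, 40.

Lang, J. P., and G. Kimeldorf (1975): "Duels with continuous firing," *Management Science*, 22, 470–476.

Positselskaya, L. N. (2009): "Noisy fighter-bomber duel," arXiv:0910.0548.

Radzik, T. (1996): "Results and problems in games of timing," in *Statistics, Probability and Game Theory: Papers in Honor of David Blackwell*, IMS Lecture Notes 30.

Radzik, T., and K. Orłowski (1982): "A mixed game of timing: Investigation of strategies," *Zastosowania Matematyki*, 17.

Restrepo, R. (1957): "Tactical problems involving several actions," in *Contributions to the Theory of Games*, vol. 3, Princeton University Press, 313–335.

Smith, G. (1967): "A duel with silent-noisy gun versus noisy gun," *Colloquium Mathematicum*, 17, 131–146.

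Styszyński, A. (1974): "An $n$-silent-vs.-noisy duel with arbitrary accuracy functions," *Applicationes Mathematicae*, 14, 205–225.

Weber, R. (2013): "ABCs of the bomber problem and its relatives," *Annals of Operations Research*, 208.

## Appendix: Proofs

Throughout, $\rho(a,u)=u/(1-au)$. For $a,u\in[0,1]$ with $au<1$, this function is increasing in $u$ and nondecreasing in $a$.

### Proof of Lemma 1

Suppose $W$ and $\tilde W$ are solutions, with clocks $T$ and $\tilde T$, and that $W>\tilde W$ somewhere. For small $\delta>0$, the function $W-\tilde W-\delta(x+y)$ has a positive maximum on the compact set $X'\times Y'$. The boundary values agree, so $x,y>0$ at the maximizer. At this point,
$$W>\tilde W,\qquad \partial_xW>\partial_x\tilde W,\qquad \partial_yW>\partial_y\tilde W.$$

Since $\tilde L>0$, (1) implies $\lambda p(\tilde T)<1$. If $T\le\tilde T$, then
$$\partial_xW=L\,\rho(\lambda,p(T))\le\tilde L\,\rho(\lambda,p(\tilde T))=\partial_x\tilde W,$$
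a contradiction. Hence $T>\tilde T$. Since $W>0$, (2) implies $\mu q(T)<1$. But then
$$-\partial_y\tilde W=\tilde W\rho(\mu,q(\tilde T))\le W\rho(\mu,q(T))=-\partial_yW,$$
again a contradiction. ∎

### Proof of Lemma 2

Index the points by $(x_r,y_s)$, and set $T_{r,0}=T_{0,s}=1$. The boundary values satisfy $L_{r,0}=f_r(1)L_{r-1,0}$ and $W_{0,s}=g_s(1)W_{0,s-1}$. For $r,s\ge1$, let
$$\varphi(t)=f_r(t)L_{r-1,s}+g_s(t)W_{r,s-1}.$$
We show by induction on $r+s$ that $\varphi=1$ has a unique root $T_{r,s}$, that this root lies in $(0,1)$, and that
$$T_{r,s}\le\min\{T_{r-1,s},T_{r,s-1}\}.$$
It then follows that $W_{r,s}=g_s(T_{r,s})W_{r,s-1}$ and $L_{r,s}=f_r(T_{r,s})L_{r-1,s}$ are positive.

By induction, $L_{r-1,s}$ and $W_{r,s-1}$ are positive, so $\varphi$ is strictly decreasing. Also $W_{r,s-1}\ge W_{r-1,s-1}\ge W_{r-1,s}$. The first inequality is strict if $r=1$, and the second is strict if $r\ge2$. Hence $\varphi(0)>1$.

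If $r=s=1$, then $\varphi(1)=1-x_1y_1<1$, and the claim holds. By the symmetry between the players, it remains to show that $\varphi(t)\le1$ when $s\ge2$ and $t=T_{r,s-1}$.

Let $e_{r,s}=(L_{r,s}-L_{r,s-1})/(y_s-y_{s-1})$. At points already treated with $r\ge1$,
$$e_{r,s}=W_{r,s}\,\rho(\mu_s,q(T_{r,s}))=W_{r,s-1}\,\rho(\mu_s^-,q(T_{r,s})).$$
Let $\kappa(u)=1-q(u)$ if $y_{s-1}$ is an integer, and $\kappa(u)=1$ otherwise. In the first case $\mu_s^-=0$ and $\mu_{s-1}=1$, and in the second $\mu_s^-=\mu_{s-1}$. In both cases,
$$\rho(\mu_s^-,q(u))=\kappa(u)\,\rho(\mu_{s-1},q(u))\quad\text{for }u<1.$$
We use three facts.

(a) $(1-g_s(t))W_{r,s-1}=(y_s-y_{s-1})\,\kappa(t)\,e_{r,s-1}$. This holds because $1-g_s(t)=(y_s-y_{s-1})\rho(\mu_s^-,q(t))$.

(b) $e_{r-1,s}\le\kappa(t)\,e_{r-1,s-1}$. For $r=1$ this follows from the boundary values. For $r\ge2$, put $t'=T_{r-1,s-1}$, which is at least $T_{r-1,s}$ and at least $t$. Then
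$$e_{r-1,s}\le W_{r-1,s-1}\,\rho(\mu_s^-,q(t'))=\kappa(t')\,e_{r-1,s-1}\le\kappa(t)\,e_{r-1,s-1}.$$

(c) $f_r(t)\,e_{r-1,s-1}\le e_{r,s-1}$. Indeed, $L_{r,s-1}=f_r(t)L_{r-1,s-1}$, while $T_{r,s-2}\ge t$ gives $L_{r,s-2}\le f_r(t)L_{r-1,s-2}$.

Using (a), and then (b) and (c),
$$\varphi(t)=1+(y_s-y_{s-1})\big(f_r(t)\,e_{r-1,s}-\kappa(t)\,e_{r,s-1}\big)\le1.$$
This completes the induction.

Finally, $0\le e_{r,s}\le e_{r,s-1}$ by the argument for (b), and $e_{r,1}=W_{r,0}\,q(T_{r,1})\le1$. Thus $W$ is convex in $y$ with slopes in $[-1,0]$. The statement for $x$ is symmetric. ∎

### Proof of Proposition 1

Let $W^N$ be regular solutions on scales $X^N,Y^N$ approaching $X',Y'$, for accuracies $p^N,q^N$ converging uniformly to $p,q$. We show that a subsequence converges uniformly to a regular solution on $X'\times Y'$.

This claim suffices. Applied to finite scales and strictly increasing accuracies, it gives existence and regularity by Lemma 2. Lemma 1 then gives uniqueness, and hence convergence of every such sequence.

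For $u>0$, let $\hat u$ be the least point of $X^N$ that is at least $u$. Define $\hat v$ likewise from $Y^N$, and extend the clock by $T^N(u,v)=T^N(\hat u,\hat v)$. The functions $W^N$ are 1-Lipschitz in each variable. We may therefore pass to a subsequence along which $W^N\to W$ uniformly and $T^N\to T^\infty$ at all rational points with positive coordinates.

The limit $W$ has the required boundary values, slopes, concavity and convexity, and it is linear across the gaps of $X'$ and $Y'$. Define
$$T(x,y)=\inf\{T^\infty(u,v):\ 0<u<x,\ 0<v<y,\ u,v\text{ rational}\},$$
which is nonincreasing in each variable.

Fix $(x,y)\in X'\times Y'$ with $x,y>0$, and write $T=T(x,y)$ and $\lambda=\lambda(x)$. Given $\delta>0$, choose positive rationals $u_0\in(x-\delta,x)$ and $v_0\in(y-\delta,y)$ such that $u_0>\lceil x\rceil-1$ and $T^\infty(u_0,v_0)<T+\delta$. Take any rationals $u_1\in(u_0,x)$ and $v_1\in(v_0,y)$. For large $N$ and all $u\in[u_0,u_1]$, monotonicity gives $|T^N(u,v_1)-T|\le\delta$. Moreover, $\hat u\in[u_0,x]$ and $\hat v_1\in[v_1,y]$.

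Apply (1) to $W^N$ at $(\hat u,\hat v_1)$, where $\partial_xW^N(\hat u,\hat v_1)=\partial_xW^N(u,\hat v_1)\in[0,1]$. For large $N$ we obtain
$$\big|(1-\lambda p(T))\,\partial_xW^N(u,\hat v_1)-p(T)L(x,y)\big|\le\beta(\delta),$$
where $\beta(\delta)$ depends only on $\delta$ and $p$, and tends to zero with $\delta$. Average over $u\in[u_0,u_1]$, let $N\to\infty$, and then let $u_1\uparrow x$ and $v_1\uparrow y$. This yields
$$\left|(1-\lambda p(T))\,\frac{W(x,y)-W(u_0,y)}{x-u_0}-p(T)L(x,y)\right|\le\beta(\delta).$$
By concavity, the quotient tends to $\partial_xW(x,y)$ as $\delta\to0$, which proves (1). The definition of $T$ treats the two variables alike, so the same argument proves (2) with the same $T$. ∎

### Proof of Lemma 3

The solution is regular, so $T_r$ is nonincreasing and $T_r\le T_{r-1}$. Note that $W_0$ satisfies (2) with $T_0=1$. Let $y>0$.

*First, $L_r(y)>0$.* We have $L_0\ge\frac12$, and we use induction on $r$. If $L_r(y)=0$, then $W_r=1$ on $[0,y]$, so (2) gives $T_r(y)=0$. Then (3) gives $L_r(y)=L_{r-1}(y)>0$, a contradiction.

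*Second, $T_r(y)<1$.* It is enough to treat $r=1$. If $T_1(y)=1$, choose $y'\in Y$ with $0<y'\le\min\{y,1\}$. Then $T_1=1$ on $Y\cap(0,y']$, so $L_1=(1-x_1)L_0$ on $[0,y']$. At $y'$, equation (2) reads
$$\tfrac12(1-y')(1-x_1)=1-\tfrac12(1-x_1)(1+y').$$
This forces $x_1=0$, a contradiction.

*Third, $W_r(y)>0$.* We have $W_r(0)>\frac12$. Away from $0$, the clock is bounded below 1. By (2), $W_r$ therefore decays at a bounded exponential rate along silent bullets, and is multiplied by a positive factor across noisy ones.

*Fourth, $T_r(y)>0$.* If $T_r(y)=0$, then $W_{r-1}(y)=W_r(y)>0$ and $\partial_yW_r(y)=0$. Since $W_r\ge W_{r-1}$ everywhere, $\partial_yW_{r-1}(y)\ge0$. Then (2) gives $T_{r-1}(y)=0$. Repeating the argument leads to $T_0(y)=0$, which is false.

By (3), $T_r=f_r^{-1}(L_r/L_{r-1})$ on $Y\setminus\{0\}$, so $T_r$ is continuous there. At $0$, continuity holds by definition, and (3) holds either by taking limits or by the boundary values. On $(\ell-1,\ell)\subset Y$, equation (2) shows that the convex function $W_r$ has a continuous left derivative, so it is $C^1$. Since $f_r'<0$ on $(0,1)$, $T_r$ is $C^1$. By (2) again, $W_r$ is $C^2$. ∎

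### Proof of Lemma 4

At an integer $k$ in the block, the formula for $U_i$ and its one-sided limits within the block all equal $W_r(k)(1-q(T_r(k)))^{i-k}$. Part 1 follows. Also, $A_c(c)=U_c(c)$ by (3). This proves the lemma when $c=d$, so assume $c<d$.

Fix an interval $(\ell-1,\ell)$ in the block. On it, all $U_i$ are positive. By (2),
$$U_{\ell-1}=W_r-\mu W_r',\qquad U_\ell=W_r+(1-\mu)W_r'.\tag{7}$$
The same identities hold with $r-1$ in place of $r$, including when $r-1=0$.

Let $\Delta=f_r'(T_r)\,T_r'\,L_{r-1}\ge0$. The identity $L_r=f_r(T_r)L_{r-1}$ and its derivative give
$$1-f_r(T_r)+f_r(T_r)W_{r-1}=W_r,\qquad f_r(T_r)W_{r-1}'=W_r'+\Delta.$$
Together with (7), these imply
$$A_{\ell-1}-U_{\ell-1}=-\mu\Delta,\qquad A_\ell-U_\ell=(1-\mu)\Delta.\tag{8}$$
Differentiating (2), with $\mu'=1$, gives
$$W_r''=-\frac{q'(T_r)\,T_r'\,W_r}{(1-\mu q(T_r))^2}=\eta_r\Delta.\tag{9}$$
By (7), $U_{\ell-1}'=-\mu W_r''$ and $U_\ell'=(1-\mu)W_r''$. Hence the expression
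$$F(i)=\eta_r\left(\frac{A_i}{U_i}-1\right)-\frac{U_i'}{U_i}$$
vanishes at $i=\ell-1$ and at $i=\ell$.

Since $U_i$ is geometric in $i$, the ratio $U_i'/U_i$ is affine in $i$. Further,
$$\frac{A_i}{U_i}=\frac{1-f_r(T_r)}{U_i}+f_r(T_r)\,\frac{U_{r-1,i}}{U_i}$$
is convex in $i$. Its first term is a positive geometric sequence. So is its second term if $r\ge2$. If $r=1$, the second term is positive at $i=0$ and zero afterwards, which is also convex on the nonnegative integers. Thus $F$ is a convex sequence with two adjacent zeros, so $F\ge0$. This proves part 2.

For part 3, take $\ell=c+1$. By (8), the convex sequence $A_i/U_i$ is at most 1 at $i=c$ and at least 1 at $i=c+1$. Hence $A_i\ge U_i$ on $(c,c+1)$ for every $i>c$. Now let $y\downarrow c$.

For part 4, on $(\ell-1,\ell)$ we have $U_c=U_{\ell-1}\,(1-q(T_r))^{c-\ell+1}$. The first factor is nonincreasing, because $U_{\ell-1}'=-\mu W_r''\le0$. The second is nonincreasing because $T_r$ is nonincreasing and the exponent is nonpositive. Thus $U_c\le U_c(c)=W_r(c)$. ∎

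### Proof of Proposition 2

Take $\varepsilon$ small enough that $T_1(1)+(R+n)\varepsilon<1$, and let $\bar\omega=\omega((R+n)\varepsilon)$. Fix a pure strategy of player 2. We resolve his shots at any instant before player 1's steps at that instant, which can only lower player 1's payoff.

Player 1 fires his noisy bullets for sure at their steps. Hence, as long as nobody is hit, the times of all steps and of player 2's shots depend only on the draws of $Z$ and $\xi$. They do not depend on whether player 1 actually fired at his silent steps. Given these draws and no earlier hit, step $r$ at time $t$ therefore hits with probability $1-f_r(t)$.

We prove the following claim by backward induction on the rounds.

> Suppose a round begins in state $(r,y)$ and player 2 holds $i$ bullets. Conditional on all earlier draws and on no hit so far, player 1's expected payoff is at least $U_{r,i}(y)-i\bar\omega$.

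Since $U_{R,n}(n)=W_R(n)$, the claim implies the proposition. It is clear for $r=0$. Let $r\ge1$, and use the notation of Lemma 4.

*Two inequalities.* We have $G'=\eta_rG$, so part 2 of Lemma 4 gives $(GU_k)'\le A_kG'$ for each integer $k$ in the block. Thus, for $c\le z'\le z\le y$,
$$\int_{(z',z]}A_k\,dG\ge G(z)U_k(z)-G(z')U_k(z').\tag{10}$$
The case $z'=c$ follows by continuity, even if $\eta_r$ is not integrable there. Adding the atom at $c$ and using part 3,
$$\int_{[c,z]}A_k\,dG\ge G(z)U_k(z).\tag{11}$$

*The opponent's plan.* Player 2 hears nothing before the round ends, so he follows a list $t_1\le\dots\le t_i$ that does not depend on the current draws. His first $i-c$ shots are silent, and the next is noisy if $c\ge1$.

If $c\ge1$, then $\varepsilon>0$ and the scheduled time is below 1. The noisy shot thus coincides with the scheduled step with probability zero. We condition on a value of $\xi$ for which this remains true, as it does for almost every $\xi$.

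Shot $j$ is due no later than the step exactly when $T_r(Z)\ge t_j-\xi$. The set of $Z\in[c,y]$ with this property is either empty or an interval $[c,z_j]$. In the latter case,
$$q(t_j)\le q(T_r(z_j))+\bar\omega.$$
Let $J\le i-c$ be the number of silent shots in this block for which the set is nonempty. Put $z_0=y$, so that $z_0\ge z_1\ge\dots\ge z_J$, and let
$$\Pi_j=\prod_{k=1}^j\big(1-q(T_r(z_k))\big).$$

*Payoffs given $Z$.* Suppose the round ends with the step, after exactly $j$ shots by player 2. These shots all miss with probability at least $\Pi_j-j\bar\omega$. The step occurs no earlier than $T_r(Z)$, and so hits with probability at least $1-f_r(T_r(Z))$. Continuation payoffs lie in $[0,1]$, so the induction hypothesis gives a payoff of at least
$$\Pi_jA_{i-j}(Z)-i\bar\omega.$$

Suppose instead that the round ends with the noisy shot. Then $J=i-c$, and that shot has accuracy at most $q(T_r(c))+\bar\omega$. The next round begins in state $(r,c-1)$, with player 2 holding $c-1$ bullets. By the induction hypothesis, part 1 of Lemma 4 and (2), the payoff is at least
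$$\Pi_J\big(1-q(T_r(c))\big)W_r(c-1)-i\bar\omega=\Pi_JW_r(c)-i\bar\omega.$$

*Summation.* We now integrate over $Z$, leaving aside the term $-i\bar\omega$. For $j<J$, inequality (10) shows that the event $Z\in(z_{j+1},z_j]$ contributes at least
$$\Pi_j\big[G(z_j)U_{i-j}(z_j)-G(z_{j+1})U_{i-j}(z_{j+1})\big].$$

The event $Z\le z_J$ contributes at least $\Pi_JG(z_J)U_{i-J}(z_J)$. If the round cannot end with a noisy shot, this follows from (11). Otherwise $i-J=c$, and the round ends with that shot, up to a null event, exactly when $Z\le z_{J+1}$. We then apply (10) on $(z_{J+1},z_J]$, and use $W_r(c)\ge U_c(z_{J+1})$ on $[c,z_{J+1}]$.

By part 1 of Lemma 4, $\Pi_jU_{i-j}(z_{j+1})=\Pi_{j+1}U_{i-j-1}(z_{j+1})$ for $j<J$. The contributions therefore telescope to $G(y)U_i(y)=U_i(y)$, which proves the claim.

If all of player 2's bullets are silent, then $c=0$ in every round. The argument then applies with $\varepsilon=\bar\omega=0$. ∎

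### Proof of Theorem 2

The statement about player 1 is Proposition 2 with the ladder $X$. It remains to show that the tracking strategy is well defined and holds player 1 to $W_m(n)$.

*Each $T_r$ with $r\ge1$ is strictly decreasing.* Suppose $T_r$ is constant on an open interval $I$ that contains no integer. By (9), $W_r$ is affine on $I$. Since $L_r=(1-p(T_r))L_{r-1}$, so is $W_{r-1}$. If $r\ge2$, then (9) shows that $T_{r-1}$ is constant on $I$. Hence $T_1$ is constant on $I$.

If $I\subset(1,n)$, then $W_1=p(T_1)$ is constant on $I$, although (6) and Lemma 3 give $W_1'<0$. So $I\subset(0,1)$. Let $\pi=p(T_1)$ and $\gamma=q\circ p^{-1}$. Substituting $W_1=1-\frac12(1-\pi)(1+y)$ into (6) gives
$$\pi'=\frac{(1-\pi)(1+\gamma(\pi))-2\gamma(\pi)}{(1+y)(1-y\gamma(\pi))}\quad\text{on }(0,1).$$
The numerator vanishes on $I$. Since $\gamma$ is $C^1$ on $(0,1)$, uniqueness for this differential equation makes $\pi$ a constant below 1 on all of $(0,1)$. But $W_1(0)=1$ requires $\pi\to1$ as $y\downarrow0$, a contradiction.

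*The distribution of player 2's bullets.* Player 1 hears nothing, so a pure strategy for him is a fixed list of times. Given this list, $y$ is a deterministic and continuous function of time. While $r\ge1$ and $y>0$, the current time is at most $T_r(y)$. This remains true after a shot by player 1, because $T_{r-1}\ge T_r$.

The hazard rate of bullet $\ell$ has an infinite integral as $\mu\downarrow0$, so the bullet is fired before $y$ reaches $\ell-1$. Player 2's firing times have no atoms while $r\ge1$, so simultaneous shots have probability zero.

Condition on player 1's shots having missed so far. Let $w_k$ be the probability that player 2 has not hit and holds $k$ bullets, and let $M=\sum_kw_k$. While $y$ falls through $(\ell-1,\ell)$, writing $q$ for $q(T_r(y))$,
$$\frac{dw_\ell}{dy}=\frac{w_\ell}{\mu(1-\mu q)},\qquad\frac{dw_{\ell-1}}{dy}=-\frac{(1-q)\,w_\ell}{\mu(1-\mu q)}.$$
Starting from $w_\ell=M$ at $y=\ell$, the solution is
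$$w_\ell=\mu M,\qquad w_{\ell-1}=(1-\mu)M,\qquad \frac{dM}{dy}=M\rho(\mu,q).$$
Thus, given no hit, player 2's holding is distributed as the lottery $y$. By (6), $MW_r(y)$ is constant between player 1's shots.

*The bound.* Consider the quantity
$$\Phi=\Pr[\text{player 1 has hit}]+\Pr[\text{nobody has hit}]\cdot W_r(y).$$
It starts at $W_m(n)$ and is constant between player 1's shots. A shot at time $t$ replaces $W_r(y)$ by $p(t)+(1-p(t))W_{r-1}(y)$. This is at most $W_r(y)$, because either $t\le T_r(y)$, or $y=0$ and $W_r(y)=1$. Hence $\Phi$ never rises.

After player 1's last shot misses, he receives $\frac12$ if player 2 has no bullets and $0$ otherwise. The conditional expectation of this payoff is $W_0(y)$. His expected payoff therefore equals the final value of $\Phi$, which is at most $W_m(n)$. ∎

### Proof of Proposition 3

By symmetry, it suffices to prove the lower bound on $W(m,n)$. A player can ignore what he hears, so the value is lowest when all of player 1's bullets are noisy and all of player 2's are silent. Consider this case.

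On $\{1,\dots,m\}\times[0,n]$, let $\sigma=x+y$ and
$$V(x,y)=\frac{x-1-\log\sigma}{\sigma}.$$
Suppose $V-W$ has a positive maximum, attained at $(x,y)$. Then $V>0$ there, so $x\ge2$. Also $y>0$, since $W(x,0)=1$.

We have $1-V=(y+1+\log\sigma)/\sigma$. Comparing $(x,y)$ with $(x-1,y)$ gives
$$\partial_xW\le V(x,y)-V(x-1,y)\le\frac{1-V(x,y)}{\sigma-1}<\frac{L}{\sigma-1}.$$
By (1) with $\lambda=1$, it follows that $q(T)=p(T)<1/\sigma$. Then (2) gives
$$-\partial_yW\le W\rho(1,1/\sigma)=\frac W{\sigma-1}<\frac V{\sigma-1}\le\frac{x-\log\sigma}{\sigma^2}=-\partial_yV,$$
where the last inequality is equivalent to $x-1-\log\sigma\le\sigma-1$. Thus $V-W$ has a negative left derivative in $y$, which is impossible at a maximum.

Hence $W\ge V$, and evaluating at $(m,n)$ gives the bound. ∎
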